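\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\spn}{span}
\renewcommand*{\Im}{\mathop{\mathrm{Im}}}
\newcommand*{\TTor}{\widehat{\mathrm{Tor}}{}}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\wh}{\widehat}
\newcommand*{\wt}{\widetilde}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\ZZ}{\mathbb Z}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\fa}{\mathfrak a}
\newcommand*{\fb}{\mathfrak b}
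\newcommand*{\fc}{\mathfrak c}
\newcommand*{\fe}{\mathfrak e}
\newcommand*{\fg}{\mathfrak g}
\newcommand*{\fh}{\mathfrak h}
\newcommand*{\fk}{\mathfrak k}
\newcommand*{\fl}{\mathfrak l}
\newcommand*{\fn}{\mathfrak n}
\newcommand*{\fq}{\mathfrak q}
\newcommand*{\fr}{\mathfrak r}
\newcommand*{\fs}{\mathfrak s}
\newcommand*{\eps}{\varepsilon}

\begin{document}
\title[The flat dimension of Arens-Michael enveloping algebras]
{The flat dimension of\\ Arens-Michael enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\fg$ be a finite-dimensional complex Lie algebra with radical $\fr$.
By theorems of Pirkovskii and Aristov, the Arens-Michael envelope
$\wh U(\fg)$ is stably flat over $U(\fg)$ exactly when $\fg$ is solvable.
We prove that $\wh U(\fg)$ is always flat over $U(\fr)$ in the ordinary
algebraic sense, and that its flat dimension over $U(\fg)$ equals
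$\dim\fg/\fr$. We also show that, for topological $\wh U(\fg)$-modules,
the $\Tor$ groups over $U(\fg)$ are those over $\wh U(\fg)$ tensored with
$H_*(\fg/\fr)$. Consequently, if $\fg$ is not solvable, then no nonzero
Arens-Michael algebra is flat or stably flat over $U(\fg)$.
\end{abstract}
\maketitle

Every homomorphism from a complex algebra $A$ to a Banach algebra factors
through the Arens-Michael envelope $\wh A$, which one obtains by completing
$A$ in all submultiplicative seminorms at once \cite{T1}.
If $A$ is the algebra of polynomials on $\CC^n$, then $\wh A$ is the algebra
$\cO(\CC^n)$ of entire functions. For general $A$, the functor
$M\mapsto M\otimes_A\wh A$ is therefore a noncommutative version of the passage
from algebraic to analytic coherent sheaves.

There are two natural questions about this passage. The first, going back to
Taylor \cite{T2}, is whether $\wh A$ is \emph{stably flat} over $A$,
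that is, whether $A\to\wh A$ is a localization (also called a homological
epimorphism). It concerns modules that are already defined over $\wh A$.
The second is whether $\wh A$ is \emph{flat} over $A$, so that the above
functor is exact on all $A$-modules. For polynomials both answers are
positive; see \cite{T2} and, for example, \cite{ASTW}. Moreover, Djakov and
Mitiagin \cite{DM} proved that polynomial ideals generate complemented
subspaces of $\cO(\CC^n)$.

For the enveloping algebra $U(\fg)$ of a finite-dimensional Lie algebra,
the first question has been settled. Taylor \cite{T2} gave a negative answer
for semisimple $\fg$, and Pirkovskii \cite[Theorem 3.6]{Pir} did so for all
nonsolvable $\fg$. Positive answers for classes of nilpotent Lie algebras
were found by Dosiev \cite{Dos} and Pirkovskii \cite{Pir_stb}. Aristov then
treated all nilpotent \cite{Ar_nil} and finally all solvable \cite{Ar_solv}
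Lie algebras. He has since obtained analogous results for algebras of
analytic functionals \cite{Ar_aahe} and computed the global dimensions of
their envelopes \cite{Ar_dim}. Over $p$-adic fields, flatness of
Arens-Michael envelopes is known (see \cite{SS}). Over $\CC$ we know of no
earlier flatness result for a nonabelian solvable $\fg$.

Here we answer the second question for every $\fg$. If $\fr$ is the radical
of $\fg$, then the flat dimension of $\wh U(\fg)$ is
\begin{equation*}
\fd_{U(\fg)}\wh U(\fg)=\dim\fg/\fr
\end{equation*}
(Theorem~\ref{thm:fd}). The main step is Theorem~\ref{thm:radical}: a
resolution of \emph{any} finitely generated $U(\fr)$-module by free modules
of finite rank stays exact after tensoring with $\wh U(\fg)$, and even
splits by continuous linear maps. Aristov's theorem \cite{Ar_solv} amounts
to the case where $\fg=\fr$ and the module is $\CC$. We also determine when
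all finitely generated $U(\fg)$-modules $M$ give Hausdorff spaces
$M\otimes_{U(\fg)}\wh U(\fg)$ (Theorem~\ref{thm:closed}). Finally, we
compute the failure of stable flatness exactly (Theorem~\ref{thm:Tor}), and we
deduce that Pirkovskii's theorem holds with an arbitrary nonzero
Arens-Michael algebra in place of $\wh U(\fg)$ (Theorem~\ref{thm:equiv}).

The method is to regard a resolution as a small perturbation of a complex
given by commutative monomials. This idea comes from the division theorems of
Grauert and Hironaka; see \cite{DM,ASTW} for entire functions and \cite{HN}
for differential operators. The new point is the choice of a monomial order
and of norms in which the commutators of a nilpotent Lie algebra are small,
uniformly in the degree. For this we rely on Aristov's description
\cite{Ar_nil} of the envelope in the nilpotent case. The general case is
reduced to the nilpotent one by Pirkovskii's smash product decomposition
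\cite{Pir} and a filtration argument.

\section{Preliminaries}

Algebras are complex and unital, and Lie algebras are finite-dimensional.
For $\alpha,\theta\in\mathbb R^n$ we write $\alpha\cdot\theta$ for the scalar
product and $|\alpha|=\sum|\alpha_i|$. We put $0^0=1$. The lower central series of
a Lie algebra $\fl$ is denoted by $\fl=\fl^1\supset\fl^2\supset\cdots$.

Our terminology for $\Ptens$-algebras, $\Ptens$-modules, admissible complexes
and projective resolutions is that of \cite{X1,Pir}. The derived functor of
the tensor product of $\Ptens$-modules is denoted by $\TTor$. The symbols
$\Tor$ and $\fd$, and the word ``flat'', have their purely algebraic
meaning. We state results on flatness for left modules; the antipode turns
them into results for right modules.

The algebra $U(\fg)$ carries the finest locally convex topology. Its
envelope $\wh U(\fg)$ is a Fr\'echet algebra, to which the comultiplication
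$\Delta$, the counit $\eps$ and the antipode $S$ extend continuously
\cite{Pir_stb}. Let $C_\bullet(\fg,N)=\bigwedge^\bullet\fg\otimes N$ be the
standard complex of a $\fg$-module $N$, and write $H_k(\fg)=H_k(\fg,\CC)$.
The standard bimodule resolution of $U(\fg)$ gives
\begin{equation}
\label{Tor}
\Tor_k^{U(\fg)}(M,N)=H_k(\fg,M\otimes N),\qquad
\TTor_k^{U(\fg)}(X,Y)=H_k(\fg,X\Ptens Y),
\end{equation}
where $\xi\in\fg$ acts by $\xi(x\otimes y)=x\otimes\xi y-x\xi\otimes y$.
Similarly, a $\Ptens$-algebra $B$ with a homomorphism $U(\fg)\to B$ is
\emph{stably flat} over $U(\fg)$ if and only if the complex
\begin{equation}
\label{stably}
C_\bullet(\fg,B\Ptens B)\to B\to 0,
\end{equation}
augmented by the multiplication, is admissible.

A basis $y_1,\dots,y_n$ of a nilpotent Lie algebra $\fq$ is \emph{adapted},
with weights $1\le w_1\le\dots\le w_n$, if $\fq^k=\spn\{y_i:w_i\ge k\}$ for all $k$.
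We write $y^\alpha=y_1^{\alpha_1}\cdots y_n^{\alpha_n}$ and put $u_i=w_i-1$.

\begin{prop}[Aristov {\cite[Theorem 1.1]{Ar_nil}}]
\label{prop:nil}
The envelope $\wh U(\fq)$ is the completion of $U(\fq)$ with respect to the norms
\begin{equation}
\label{norms}
\sum c_\alpha y^\alpha\mapsto
\sum|c_\alpha|\,r^{|\alpha|}\,|\alpha|^{-u\cdot\alpha}\qquad(r>0).
\end{equation}
\end{prop}

In \cite{Ar_nil} the factor multiplying $|c_\alpha|$ is
$\alpha!\,(w\cdot\alpha)^{-w\cdot\alpha}r^{w\cdot\alpha}$. This gives the
same topology, because $\alpha!$ and $(w\cdot\alpha)^{w\cdot\alpha}$ agree with
$|\alpha|^{|\alpha|}$ and $|\alpha|^{w\cdot\alpha}$, respectively, up to
factors $C^{\pm|\alpha|}$.

Let $\fg=\fr\oplus\fs$ be a Levi decomposition, and let $\wt U(\fr)$ be the
closure of $U(\fr)$ in $\wh U(\fg)$.

\begin{prop}
\label{prop:Levi}
\textup{(i) (Taylor \cite[Corollary 7.6]{T2})}
We have $\wh U(\fs)=\prod_V\End V$, where $V$ runs over the isomorphism classes
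of simple finite-dimensional $\fs$-modules.

\textup{(ii) (Pirkovskii \cite[Corollary 2.3 and Section 3]{Pir})}
The multiplication map $\wt U(\fr)\Ptens\wh U(\fs)\to\wh U(\fg)$ is a
topological isomorphism.
\end{prop}

We denote by $\chi_V\in\wh U(\fs)$ the identity of the factor $\End V$, and by
$\chi_0$ the one for the trivial module. Recall that for $\fs\ne0$ the spaces
$H_3(\fs)$ and $H_{\dim\fs}(\fs)$ are nonzero \cite{Koszul}.

A continuous linear map $T$ is \emph{regular} if $TT'T=T$ for some continuous
linear map $T'$. Its kernel and image are then closed and complemented.
Let $X_\bullet=(X_p)_{p\ge0}$ be a complex of Fr\'echet spaces with differentials
$d_p\colon X_p\to X_{p-1}$. We say that it \emph{splits in degree $p$} if
\begin{equation*}
d_{p+1}s+s'd_p=1
\end{equation*}
for some continuous linear maps $s\colon X_p\to X_{p+1}$ and
$s'\colon X_{p-1}\to X_p$. In this case $X_\bullet$ is exact in degree $p$,
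and $d_p=d_ps'd_p$ is regular. If $X_\bullet$ splits in all positive degrees,
then $\Im d_1$ is closed and $X_\bullet\to H_0(X_\bullet)\to0$ is admissible.
Splitting in degree $p$ is preserved by continuous homotopy equivalences.

\begin{lemma}
\label{lemma:pert}
Let $s\colon X_p\to X_{p+1}$ and $s'\colon X_{p-1}\to X_p$ be continuous linear
maps, and put $Q=1-d_{p+1}s-s'd_p$. If $\sum_{j\ge0}Q^j$ converges pointwise to a
continuous operator $T$, then $X_\bullet$ splits in degree $p$.
\end{lemma}
\begin{proof}
The closed subspace $Z=\Ker d_p$ is invariant under $Q$ and hence under $T$.
For $z\in Z$ we get $z=(1-Q)Tz=d_{p+1}sTz$. Since $d_pTd_{p+1}=0$, we also have
$d_p=d_pT(1-Q)=d_pTs'd_p$. Thus $1-Ts'd_p$ takes values in $Z$, and
\[
1=d_{p+1}\,sT(1-Ts'd_p)+Ts'\,d_p.\qedhere
\]
\end{proof}

\begin{definition}
Let $A$ be a Noetherian algebra, and let $X$ be a Fr\'echet space on which
$A$ acts from the left by continuous operators. We call $X$ \emph{split flat}
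if $F_\bullet\otimes_AX$ splits in all positive degrees whenever $F_\bullet$
is a resolution of a right $A$-module by free modules of finite rank.
\end{definition}

Any two such resolutions of a module are homotopy equivalent, so it is enough
to test one resolution of each finitely generated module. A split flat module is
flat. Every $k\times l$ matrix over $A$ is the first differential of a
resolution, and so defines a regular operator $X^l\to X^k$. Countable products
of split flat modules are split flat.

\section{Filtered and multigraded resolutions}

We start with a form of the Artin-Rees lemma. Let $\fl$ be a Lie algebra with
a basis $x_1,\dots,x_n$, and let $v\in\ZZ_+^n$ satisfy
\begin{equation}
\label{weights}
[x_i,x_j]\in\spn\{x_k:v_k\ge v_i+v_j\}\qquad\text{for all }i,j.
\end{equation}
Put $A=U(\fl)$ and $A^{[k]}=\spn\{x^\alpha:v\cdot\alpha\ge k\}$ for $k\in\ZZ$.
Reordering a monomial never lowers its weight, so
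$A^{[k]}A^{[l]}\subset A^{[k+l]}$. A \emph{weighted} free right module $F$ is
one with a finite basis $(f_i)$ whose elements are assigned weights $\nu_i\in\ZZ_+$.
We put $F^{[k]}=\bigoplus_if_iA^{[k-\nu_i]}$ and $\gr^kF=F^{[k]}/F^{[k+1]}$.
The weight $\nu(g)$ of a nonzero $g\in F$ is the largest $k$ with $g\in F^{[k]}$.

\begin{lemma}
\label{lemma:AR}
\textup{(i)} Each submodule $K\subset F$ contains finitely many nonzero
elements $g_j$ such that
\begin{equation}
\label{AR}
K\cap F^{[k]}=\sum_jg_jA^{[k-\nu(g_j)]}\qquad\text{for all }k\in\ZZ.
\end{equation}

\textup{(ii)} Each finitely generated right $A$-module has a resolution
$F_\bullet$ by weighted free modules such that the differentials preserve
the filtrations and every $\gr^kF_\bullet$ is exact in positive degrees.
\end{lemma}
\begin{proof}
(i) The Rees algebra $\bigoplus_kA^{[k]}t^k\subset A[t,t^{-1}]$ is generated by
$t^{-1}$ and the elements $x_it^l$ with $0\le l\le v_i$. By \eqref{weights},
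these span a finite-dimensional Lie algebra. So the Rees algebra is a quotient
of a Noetherian algebra. Therefore the submodule
$\bigoplus_k(K\cap F^{[k]})t^k$ of the finitely generated module
$\bigoplus_kF^{[k]}t^k$ has finitely many homogeneous generators.
Since $t^{-1}$ lies in the Rees algebra, we may take them of the form
$g_jt^{\nu(g_j)}$. This gives \eqref{AR}.

(ii) Write the module as $F_0/K$. Apply (i) to $K$, let $F_1$ have a basis of
weights $\nu(g_j)$, and map this basis to the $g_j$. Continue with
the kernel. Then $d_p(F_p^{[k]})=\Im d_p\cap F_{p-1}^{[k]}$ for all $p\ge 1$ and $k$.
If $z\in F_p^{[k]}$ and $d_pz\in F_{p-1}^{[k+1]}$, then $d_pz=d_pz'$ with
$z'\in F_p^{[k+1]}$, and $z-z'\in d_{p+1}(F_{p+1}^{[k]})$. This is the
required exactness.
\end{proof}

For the rest of the section, $\fq$ is a nilpotent Lie algebra with an adapted
basis $y_1,\dots,y_n$, and $A=U(\fq)$. Condition \eqref{weights} holds with
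$v=u$. Fix numbers $a_1,\dots,a_n\in[2,3]$ that are linearly independent over
$\mathbb Q$.

\begin{lemma}
\label{lemma:straight}
For each $\beta\in\ZZ_+^n$ there are $C>0$ and a finite set
$\Theta\subset\ZZ^n$, all of whose elements satisfy $a\cdot\theta<0<u\cdot\theta$,
such that for every $\alpha\in\ZZ_+^n$
\begin{equation*}
y^\beta y^\alpha=y^{\alpha+\beta}
+\sum_{\theta\in\Theta}c_\theta(\alpha)\,y^{\alpha+\beta+\theta},
\qquad|c_\theta(\alpha)|\le C(|\alpha|+1)^{u\cdot\theta}.
\end{equation*}
Here $c_\theta(\alpha)=0$ if $\alpha+\beta+\theta\notin\ZZ_+^n$.
\end{lemma}
\begin{proof}
First let $y^\beta=y_j$. Regard $y^\alpha$ as an ordered word of length
$|\alpha|$, and move $y_j$ to the right by the rule
$y_ky_i=y_iy_k+[y_k,y_i]$ for $k>i$. The bracket is a combination of letters
$y_l$ with $w_l\ge w_k+w_i$, and so with $l>k$. Hence at each stage only one
letter is out of place, and its index exceeds all the indices to its left.

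The term in which no bracket is taken is $y^{\alpha+\beta}$. A term in which
$p\ge1$ brackets are taken is determined by the $p$ positions of the absorbed
letters $y_{i_1},\dots,y_{i_p}$ and by the $p$ letters created successively.
There are at most $(n|\alpha|)^p$ such terms, and each coefficient is a
product of $p$ structure constants. If $y_l$ is the last letter created,
then $w_l\ge w_j+w_{i_1}+\dots+w_{i_p}$; in particular, $p<w_n$. The term is a
multiple of $y^{\alpha+\beta+\theta}$, where
\[
\theta=\epsilon_l-\epsilon_j-\epsilon_{i_1}-\dots-\epsilon_{i_p}
\]
and $(\epsilon_i)$ is the standard basis of $\ZZ^n$. Only finitely many such
$\theta$ exist, and
\[
u\cdot\theta=w\cdot\theta+p\ge p,\qquad a\cdot\theta\le3-2(p+1)<0.
\]
This proves the lemma for $|\beta|=1$. The general case follows by induction on
$|\beta|$: when two such expansions are composed, the vectors $\theta$ add and
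the bounds multiply.
\end{proof}

Define a translation-invariant total order on $\ZZ^n$ by
\[
\alpha\prec\beta\iff u\cdot\alpha>u\cdot\beta,\ \text{ or }\
u\cdot\alpha=u\cdot\beta\text{ and }a\cdot\alpha<a\cdot\beta.
\]
A \emph{multigraded} free right module $F$ is one with a finite basis $(f_i)$
whose elements are assigned degrees $\sigma_i\in\ZZ_+^n$. The monomial
$f_iy^\alpha$ has degree $\sigma_i+\alpha$. For $0\ne g\in F$, let $\deg g$ be the
$\prec$-largest degree of a monomial occurring in $g$, and let $\ini(g)$ be the sum of
the terms of this degree. We make $F$ weighted by $\nu_i=u\cdot\sigma_i$, so that
$\nu(g)=u\cdot\deg g$.

The rule $f_iy^\beta*y^\alpha=f_iy^{\alpha+\beta}$ makes the vector space $F$ a
$\ZZ^n$-graded free module over the commutative polynomial ring $\CC[y]$.
By Lemma~\ref{lemma:straight}, $\ini(gy^\alpha)=\ini(g)*y^\alpha$. So for a
submodule $K\subset F$, the span $\ini(K)$ of the elements $\ini(g)$, $0\neq g\in K$,
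is a graded $\CC[y]$-submodule.

Let $d\colon F'\to F$ be a homomorphism of multigraded free modules. We call $d$
\emph{exact in degrees} if $\deg d(f_j')=\deg f_j'$ for each basis element $f_j'$.
In that case we define a degree-preserving $\CC[y]$-linear map $\bar d$ by
$\bar d(f_j')=\ini(d(f_j'))$.

\begin{lemma}
\label{lemma:res}
Each finitely generated right $A$-module has a resolution $(F_\bullet,d)$ by
multigraded free modules, with differentials exact in degrees, such that
$\Ker\bar d_p=\Im\bar d_{p+1}$ for all $p\ge1$.
\end{lemma}
\begin{proof}
Let $K$ be a submodule of a multigraded free module $F$. Choose finitely many
nonzero $g_j\in K$ satisfying \eqref{AR}. Enlarging this family does not
destroy \eqref{AR}, so by Hilbert's basis theorem we may assume that the
$\ini(g_j)$ generate $\ini(K)$. Let $F'$ have a basis $f_j'$ of degrees
$\delta_j=\deg g_j$, and put $d(f_j')=g_j$. Then $\Im d=K$ and $\Im\bar d=\ini(K)$.
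It suffices to prove that $\Ker\bar d=\ini(\Ker d)$, since we can then repeat the
construction with $\Ker d\subset F'$.

We claim that every nonzero $g\in K$ equals $d(g')$ for some $g'$ with
$\deg g'\preceq\deg g$. Let $\delta=\deg g$ and $k=u\cdot\delta$. Write
$\ini(g)=\sum c_j\ini(g_j)*y^{\delta-\delta_j}$, the sum being over those $j$ for which
$\delta-\delta_j\in\ZZ_+^n$. Then $g-d(\sum c_jf_j'y^{\delta-\delta_j})$ lies in $K$,
and it is zero or has degree $\prec\delta$. Only finitely many
$\delta'\in\ZZ_+^n$ satisfy $\delta'\prec\delta$ and $u\cdot\delta'=k$. Hence
finitely many such subtractions lead to an element of $K\cap F^{[k+1]}$.
By \eqref{AR}, this element is the image of an element of $(F')^{[k+1]}$, all of whose
monomials have degree $\prec\delta$. The claim follows.

Now let $0\neq z\in\Ker\bar d$ be homogeneous of degree $\delta$. Then $d(z)$ is zero
or has degree $\prec\delta$. By the claim, $d(z)=d(z')$, where $z'$ is zero or has degree
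$\prec\delta$. Thus $z=\ini(z-z')\in\ini(\Ker d)$. Conversely, if $0\ne z\in\Ker d$,
then $\bar d(\ini(z))$ is the component of $d(z)$ of degree $\deg z$, and so vanishes.
\end{proof}

We now introduce the norms. For $R\ge1$ and $\gamma\in\ZZ_+^n$ put
\[
\omega_R(\gamma)=R^{a\cdot\gamma}\,(|\gamma|+2^R)^{-u\cdot\gamma},
\]
and on a multigraded free module $F$ put
\[
\Bigl\|\sum c_{i\alpha}f_iy^\alpha\Bigr\|_R
=\sum|c_{i\alpha}|\,\omega_R(\sigma_i+\alpha).
\]
Fix $R$ and $\sigma$. Using $(1+L/N)^N\le\exp L$, and bounding a fixed polynomial in
$|\alpha|$ by a multiple of $2^{|\alpha|}$, we find $c,C>0$ such that for all $\alpha$
\[
c\,(R^2/2)^{|\alpha|}\,|\alpha|^{-u\cdot\alpha}\le\omega_R(\sigma+\alpha)
\le C\,R^{3|\alpha|}\,|\alpha|^{-u\cdot\alpha}.
\]
By Proposition~\ref{prop:nil}, it follows that for each $R_0\geq 1$ the completion of $F$
in the norms $\|\cdot\|_R$, $R\ge R_0$, is $F\otimes_A\wh U(\fq)$.

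If $\gamma$ and $\gamma+\theta$ belong to $\ZZ_+^n$, then
\begin{equation}
\label{ratio}
\omega_R(\gamma+\theta)\le\exp(|u||\theta|)\,R^{a\cdot\theta}\,
(|\gamma|+2^R)^{-u\cdot\theta}\,\omega_R(\gamma).
\end{equation}
Indeed, this is equivalent to the bound
\[
\left(\frac{|\gamma|+2^R}{|\gamma+\theta|+2^R}\right)^{u\cdot(\gamma+\theta)}
\le\left(1+\frac{|\theta|}{|\gamma+\theta|+1}\right)^{|u||\gamma+\theta|}
\le\exp(|u||\theta|).
\]

\begin{lemma}
\label{lemma:small}
If $d\colon F'\to F$ is exact in degrees, then the operator norm
$\|d-\bar d\|_R$ is finite for all $R\geq 1$ and tends to $0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Let $f'$ be a basis element of $F'$, of degree $\delta$, and let $g=d(f')$.
As the norms are weighted $\ell^1$-norms, it suffices to bound
\[
(d-\bar d)(f'y^\alpha)=gy^\alpha-\ini(g)*y^\alpha
\]
by $\eta(R)\,\omega_R(\delta+\alpha)$, where $\eta(R)\to0$ and $\eta$ does not
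depend on $\alpha$.

Each monomial of $g$ has degree $\delta+\theta'$ with $\theta'\preceq0$. Apply
Lemma~\ref{lemma:straight} to each of them. The displayed element becomes a sum
of terms indexed by a finite set independent of $\alpha$. Each term is a
monomial of degree $\delta+\alpha+\theta'+\theta$ with a coefficient bounded by
$C(|\alpha|+1)^{u\cdot\theta}$. Here $\theta=0$ or $a\cdot\theta<0<u\cdot\theta$,
and $\theta,\theta'$ are not both zero. Since $u\cdot\theta\ge0$ and
$u\cdot\theta'\ge0$, inequality \eqref{ratio} bounds the norm of the term by
\[
C'\cdot R^{a\cdot\theta}\cdot\bigl(R^{a\cdot\theta'}\,2^{-R\,u\cdot\theta'}\bigr)
\cdot\omega_R(\delta+\alpha),
\]
with $C'$ independent of $R$ and $\alpha$. The factor $R^{a\cdot\theta}$ equals $1$
if $\theta=0$ and tends to $0$ otherwise. The factor in parentheses equals $1$ if
$\theta'=0$ and tends to $0$ if $\theta'\prec0$, by the definition of the order.
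\end{proof}

\begin{theorem}
\label{thm:nil}
If $\fq$ is nilpotent, then $\wh U(\fq)$ is split flat over $U(\fq)$.
\end{theorem}
\begin{proof}
Take a resolution as in Lemma~\ref{lemma:res}, and fix $p\ge1$. The component
of $F_p$ of degree $\delta$ has a basis consisting of the monomials
$f_iy^{\delta-\sigma_i}$ with $\delta-\sigma_i\in\ZZ_+^n$. In these bases, $\bar d_p$
is given by a submatrix of one fixed scalar matrix, formed by the coefficients
of the elements $\bar d_p(f_i)$. The same holds for $\bar d_{p+1}$. Hence, as
$\delta$ varies, the degree $\delta$ parts of the exact sequence
\[
F_{p+1}\xrightarrow{\bar d_{p+1}}F_p\xrightarrow{\bar d_p}F_{p-1}
\]
run through only finitely many exact sequences of finite-dimensional spaces
with distinguished bases. Choose a splitting of each. We obtain degree-preserving
linear maps $s,s'$ with $\bar d_{p+1}s+s'\bar d_p=1$, whose matrices on the
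homogeneous components belong to a finite set. All monomials of the same degree
have the same norm. Therefore $\|s\|_R$ and $\|s'\|_R$ are bounded by a constant
independent of $R$.

Extend all these maps by continuity to $F_\bullet\otimes_A\wh U(\fq)$. By
Lemma~\ref{lemma:small}, the operator
\[
Q=1-d_{p+1}s-s'd_p=(\bar d_{p+1}-d_{p+1})s+s'(\bar d_p-d_p)
\]
satisfies $\|Q\|_R\le1/2$ for all $R$ greater than some $R_0$. These norms define the
topology, so $\sum Q^j$ converges to a continuous operator. Now apply
Lemma~\ref{lemma:pert}.
\end{proof}

\section{Flatness over the radical}

Let $\fg=\fr\oplus\fs$ be an arbitrary Lie algebra with a Levi decomposition.
Denote by $\fe$ the smallest term of the chain
\[
\fr\supset[\fg,\fr]\supset[\fg,[\fg,\fr]]\supset\cdots.
\]
It is an ideal of $\fg$, and it is nilpotent because $[\fg,\fr]$ is. The algebra
$\fq=\fr/\fe$ is nilpotent, and $\fs$ acts trivially on it. Thus
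$\fq=\fg/(\fe+\fs)$, and we have a homomorphism $\pi\colon U(\fg)\to U(\fq)$.

Choose a nilpotent subalgebra $\fh\subset\fr$ that maps onto $\fq$; any Cartan
subalgebra of $\fr$ will do. Let $y_1,\dots,y_n$ be an adapted basis of $\fq$, with
weights $w_i$, and lift $y_i$ to $x_i\in\fh^{w_i}$. Let $e_1,\dots,e_m$ be an
adapted basis of $\fe$, with weights $v_i$. For
\[
b=\sum c_{\beta\alpha}e^\beta x^\alpha\in U(\fr)\qquad\text{put}\qquad
b_\beta=\sum_\alpha c_{\beta\alpha}y^\alpha\in U(\fq).
\]
The next two statements are a version of Aristov's structure theory
\cite{Ar_exp,Ar_smash}, in which $\fe$ corresponds to the exponential radical.
We give direct proofs in the coordinates that we need.

\begin{lemma}
\label{lemma:nilp}
If $\varphi$ is a homomorphism from $U(\fg)$ to a Banach algebra, then
$\varphi(\fe)$ consists of nilpotent elements.
\end{lemma}
\begin{proof}
All prime ideals of $U(\fr)$ are completely prime \cite[Theorem 3.7.2]{Dix}.
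Hence the nilpotent elements of $\varphi(U(\fr))$ form an ideal, namely the prime
radical. So $\fn=\{x\in\fr:\varphi(x)\text{ is nilpotent}\}$ is a linear subspace.
For $\xi\in\fg$, the element $\varphi((\exp\ad\xi)x)$ is conjugate to $\varphi(x)$.
Therefore $\fn$ is an ideal of $\fg$.

Suppose that $x\in\fr$ is a generalized eigenvector of $\ad\xi$ with eigenvalue
$\mu\ne0$. Then $\varphi(x)^k$ is annihilated by a power of $\ad\varphi(\xi)-k\mu$.
This operator is invertible for large $k$, so $x\in\fn$. Thus every $\xi\in\fg$ acts
nilpotently on $\fr/\fn$, and Engel's theorem gives $\fe\subset\fn$.
\end{proof}

\begin{prop}
\label{prop:structure}
The map $b\mapsto(b_\beta)$ extends to a topological isomorphism
\[
\wt U(\fr)\cong\prod_{\beta\in\ZZ_+^m}\wh U(\fq).
\]
\end{prop}
\begin{proof}
In this proof $U(\fr)$ and $U(\fq)$ carry the topologies induced from
$\wh U(\fg)$ and $\wh U(\fq)$. The map is injective and has dense range, so we must
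show that it is a homeomorphism onto its range.

Define a linear map $\lambda\colon U(\fq)\to U(\fr)$ by $\lambda(y^\alpha)=x^\alpha$.
Let $\|\cdot\|$ be a submultiplicative seminorm on $U(\fg)$. Each $x_i$ belongs to
an adapted basis of $\fh$, in which it has weight $w_i$. Applying
Proposition~\ref{prop:nil} to $\fh$, we get $\|x_i^k\|\le C^{k+1}k^{-u_ik}$.
Since $(|\alpha|/\alpha_i)^{\alpha_i}\le\exp|\alpha|$, it follows that
$\|x^\alpha\|\le C_1^{|\alpha|+1}|\alpha|^{-u\cdot\alpha}$. By \eqref{norms},
$\lambda$ is continuous. Lemma~\ref{lemma:nilp} shows that $\|e^\beta\|=0$ for all but
finitely many $\beta$. Hence the inequality
$\|b\|\le\sum_\beta\|e^\beta\|\,\|\lambda(b_\beta)\|$ proves the continuity of
$(b_\beta)\mapsto b$.

It remains to show that each map $b\mapsto b_\beta$ is continuous. Let $\psi_0$ be the
functional on $U(\fe)$ that gives the coefficient of $e^\beta$. If $\xi\in\fe$ and
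$k>v\cdot\beta$, then $\psi_0(\xi^k)=0$. So
$\xi\mapsto\sum_k\psi_0(\xi^k)/k!$ is a polynomial function on $\fe$.

Consider the functions $\xi\mapsto\ell(\exp\rho(\xi))$ on $\fe$, where $\rho$ is a
finite-dimensional representation of $\fg$ and $\ell$ is a linear functional on
matrices. They form a unital algebra, as one sees by taking direct sums and tensor
products. Since $\rho(\xi)$ is nilpotent, $\rho(\xi)=\log\exp\rho(\xi)$ is a fixed
polynomial in $\exp\rho(\xi)$. Taking $\rho$ faithful (Ado's theorem), we see that
our algebra contains all linear functions, and hence all polynomials.
Thus for suitable $\rho$ and $\ell$ we have
\[
\sum_k\psi_0(\xi^k)/k!=\sum_k\ell(\rho(\xi)^k)/k!\qquad(\xi\in\fe).
\]
Compare homogeneous components, and recall that the powers $\xi^k$ span $U(\fe)$.
It follows that $\psi_0$ is the restriction of the functional $\psi=\ell\rho$, which is
continuous on $\wh U(\fg)$.

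We claim that, in Sweedler's notation,
\begin{equation}
\label{coef}
b_\beta=\sum\psi\bigl(b_{(1)}\,S\lambda\pi(b_{(2)})\bigr)\,\pi(b_{(3)})
\qquad(b\in U(\fr)).
\end{equation}
Let $b=cx$ with $c\in U(\fe)$ and $x=x^\alpha$. The map $\pi$ agrees with $\eps$ on
$U(\fe)$. The comultiplication of $x$ involves only ordered monomials $x^\gamma$,
and these are fixed by $\lambda\pi$. So the right-hand side of \eqref{coef} equals
\[
\sum\psi\bigl(c\,x_{(1)}S(x_{(2)})\bigr)\,\pi(x_{(3)})=\psi_0(c)\,y^\alpha=b_\beta.
\]
Finally, the right-hand side of \eqref{coef} is a composition of continuous maps.
\end{proof}

\begin{theorem}
\label{thm:radical}
Let $\fg$ be a Lie algebra with radical $\fr$. Then $\wt U(\fr)$ and $\wh U(\fg)$ are
split flat over $U(\fr)$. In particular, $\wh U(\fg)$ is a flat $U(\fr)$-module.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:Levi}, the left $U(\fr)$-module $\wh U(\fg)$ is an at most
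countable product of copies of $\wt U(\fr)$. So it is enough to consider $\wt U(\fr)$.

Put $A=U(\fr)$, and give the basis $e_1,\dots,e_m,x_1,\dots,x_n$ the weights
$v_1,\dots,v_m,0,\dots,0$. Condition \eqref{weights} holds because each $\fe^k$ is an
ideal of $\fr$, and we have $A/A^{[1]}=U(\fq)$. Given a finitely generated right
$A$-module, take a resolution $F_\bullet$ as in Lemma~\ref{lemma:AR}(ii).
Then $\gr^kF_p$ is a free right $U(\fq)$-module, with the finite basis given by the
elements $f_ie^\beta$ for which $\nu_i+v\cdot\beta=k$. Thus $\gr^kF_\bullet$ is a
resolution of a $U(\fq)$-module by free modules of finite rank. By
Theorem~\ref{thm:nil}, the complex
\[
X_\bullet^k=\gr^kF_\bullet\otimes_{U(\fq)}\wh U(\fq)
\]
splits in all positive degrees.

Let $X_p=F_p\otimes_A\wt U(\fr)$. Proposition~\ref{prop:structure} identifies $X_p$ with
$\prod_{k\ge0}X_p^k$, and the closure of $F_p^{[k]}$ with $X_p^{\ge k}=\prod_{l\ge k}X_p^l$.
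By continuity, the differential of $X_\bullet$ maps $X_p^{\ge k}$ to $X_{p-1}^{\ge k}$, and
its diagonal blocks are the differentials of the complexes $X_\bullet^k$.
Fix $p\ge1$, and let $s,s'$ be the products of the maps that split the $X_\bullet^k$ in
degree $p$. Then $Q=1-d_{p+1}s-s'd_p$ maps $X_p^{\ge k}$ to $X_p^{\ge k+1}$ for all $k$.
So each coordinate of $\sum Q^j$ is a finite sum of continuous maps, and
Lemma~\ref{lemma:pert} applies.
\end{proof}

\begin{corollary}
\label{cor:quot}
If $\fk\subset\fr$ is an ideal of $\fg$, then $\fk\wh U(\fg)$ is closed, and
$\wh U(\fg)/\fk\wh U(\fg)=\wh U(\fg/\fk)$.
\end{corollary}
\begin{proof}
The subspace $\fk\wh U(\fg)$ is the image of a row matrix over $U(\fr)$. It is therefore
closed, and so it is the closure of the two-sided ideal $\fk U(\fg)$. The quotient is
an Arens-Michael algebra with the required universal property.
\end{proof}

The dual space $\wh U(\fg)'$ is the space of holomorphic functions of exponential type
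on the simply connected group of $\fg$ \cite[Section 2]{Ar_nil}. Hence the next
corollary says that, on a simply connected solvable complex Lie group, every compatible
system of invariant linear differential equations is solvable in this space.

\begin{corollary}
If $\fg$ is solvable, then $\wh U(\fg)'$ is an injective right $U(\fg)$-module.
\end{corollary}
\begin{proof}
For a resolution $F_\bullet$ by free modules of finite rank, the complex
$\mathrm{Hom}_{U(\fg)}(F_\bullet,\wh U(\fg)')$ is the dual of
$F_\bullet\otimes_{U(\fg)}\wh U(\fg)$. So it is exact in positive degrees, and Baer's
criterion applies.
\end{proof}

By Theorem~\ref{thm:radical}, all matrices over $U(\fr)$ act on $\wh U(\fg)$ as regular
operators. We now determine when $U(\fr)$ can be replaced by $U(\fg)$ in this statement.
Condition (ii) below means that $M\otimes_{U(\fg)}\wh U(\fg)$ is Hausdorff for every
finitely generated $M$.

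\begin{theorem}
\label{thm:closed}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] every matrix over $U(\fg)$ acts on $\wh U(\fg)$ as a regular operator;
\item[(ii)] every matrix over $U(\fg)$ acts on $\wh U(\fg)$ with closed image;
\item[(iii)] $\fg=[\fg,\fg]$ or $[\fs,\fr]=0$.
\end{itemize}
\end{theorem}
\begin{proof}
(iii)$\Rightarrow$(i). If $\fg=[\fg,\fg]$, then $\fq=0$. By Propositions~\ref{prop:Levi}
and~\ref{prop:structure}, $\wh U(\fg)$ is then a product of copies of $\CC$. A continuous
linear map between such products is the transpose of a linear map between direct
sums, and so is regular. If $[\fs,\fr]=0$, then
$\wh U(\fg)=\prod_V\wt U(\fr)\otimes\End V$, and a matrix over $U(\fg)$ acts on each factor
as a matrix over $U(\fr)$. It is regular by Theorem~\ref{thm:radical}.

(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). Condition (ii) passes to $\fg/\fk$ for each ideal $\fk\subset\fr$
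of $\fg$. Indeed, by Corollary~\ref{cor:quot}, the preimage in $\wh U(\fg)^k$ of the image of
a matrix over $U(\fg/\fk)$ is the image of a larger matrix over $U(\fg)$.

Assume that (iii) fails. Let $\fa\subset[\fg,\fr]$ be the ideal of $\fg$ generated by
$[\fs,\fr]$, and let $W=\fa/\fb$ be a simple quotient of the $\fg$-module $\fa$.
The radical acts on $W$ by scalars, and $[\fg,\fr]$ acts by zero. So $W$ is abelian and
is a simple $\fs$-module. It is nontrivial, since otherwise
$[\fs,\fr]=[\fs,[\fs,\fr]]\subset\fb$. Thus $\fg/\fb=W\rtimes(\fs\times\fc)$, where $\fc$ is
the image of the centralizer of $\fs$ in $\fr$. If $\fc$ were zero, we would have $\fr=\fa$
and $\fg=[\fg,\fg]$. Hence $\fc$ is a nonzero solvable algebra acting on $W$ by a character.
It has an ideal of codimension one acting trivially on $W$. After factoring out this ideal,
we may assume that
\[
\fg=W\rtimes(\fs\times\CC x),\qquad[x,e]=\mu e\quad(e\in W)
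\]
for some $\mu\in\CC$. Then $\fe=W$, and we take $\fh=\CC x$.

Choose $h\in\fs$ and a basis $e_1,\dots,e_m$ of $W$ consisting of eigenvectors of $\ad h$,
with $[h,e_1]=e_1$. The left module $\wh U(\fg)\chi_0=\wt U(\fr)\chi_0$ is a direct summand of
$\wh U(\fg)$, and $h\cdot b\chi_0=[h,b]\chi_0$. Let $X$ be the closed span of the elements
$e_1^kx^j\chi_0$. Both $X$ and the closed span of the remaining monomials
$e^\beta x^j\chi_0$ are invariant under $e_1$, $h$ and $x$. By
Proposition~\ref{prop:structure}, these two subspaces are complementary and
$X\cong\cO(\CC)[[t]]$. Here $e_1$ acts as $t$, $h$ acts as $t\,\partial/\partial t$, and
$x-\mu h$ acts as the coordinate $z$ on $\CC$. So it suffices to show that the operator
\[
X^2\to X^2,\qquad(f,g)\mapsto\bigl((h-t)g,\ g+(hz-1)f\bigr)
\]
has nonclosed image.

The equation $(h-t)g=0$ means that $g=\sum g_0t^k/k!$ with $g_0\in\cO(\CC)$. Therefore
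$(0,\sum\phi_kt^k)$ lies in the image if and only if some entire function $g_0$ satisfies
\[
k!\,\phi_k(1/k)=g_0(1/k)\qquad(k\ge1).
\]
Any finite number of these conditions can be met by interpolation, so such series are dense
in $X$. But $\sum t^k$ is not one of them, because $g_0$ is bounded near $0$.
Hence (ii) fails.
\end{proof}

\section{The main results}

In this section we abbreviate $U=U(\fg)$ and $\wh U=\wh U(\fg)$. If $N$ is a left
$\wh U$-$\Ptens$-module, then $C_\bullet(\fr,N)$ is a complex of
$\wh U(\fs)$-$\Ptens$-modules with respect to the diagonal action. So it has a direct summand
\[
P_\bullet(N)=\chi_0\,C_\bullet(\fr,N),
\]
which is functorial in $N$. The following lemma adapts the factorization theorem of
Hochschild and Serre \cite{HS} to these modules.

\begin{lemma}
\label{lemma:HS}
There are isomorphisms of vector spaces
\[
H_k(\fg,N)\cong\bigoplus_{p+q=k}H_p(P_\bullet(N))\otimes H_q(\fs).
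\]
\end{lemma}
\begin{proof}
Since $\fg=\fr\rtimes\fs$, the complex $C_\bullet(\fg,N)$ is the total complex of the bounded
double complex $C_\bullet(\fs,C_\bullet(\fr,N))$. The latter is the direct sum of the parts
corresponding to $\chi_0$ and $1-\chi_0$. As $\fs$ acts trivially on $P_\bullet(N)$, the
first part is $C_\bullet(\fs,\CC)\otimes P_\bullet(N)$, and the K\"unneth formula computes
its homology.

Let $\Omega\in U(\fs)$ be the Casimir element. By Proposition~\ref{prop:Levi}(i),
$\Omega+\chi_0$ is invertible in $\wh U(\fs)$. So $\Omega$ is an automorphism of each module
$(1-\chi_0)C_p(\fr,N)$. On the other hand, $\Omega$ is central and $\eps(\Omega)=0$, so it
acts by zero on the homology of every $\fs$-module. Hence the second part is acyclic.
\end{proof}

If $X$ is a right and $Y$ a left $\wh U$-$\Ptens$-module, then the action of $\fg$ on
$X\Ptens Y$ used in \eqref{Tor} extends to $\wh U$ by means of $(S\otimes1)\Delta$.
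For $X=Y=\wh U$, it commutes with the outer bimodule structure.

\begin{lemma}
\label{lemma:bimod}
The complex $P_\bullet(\wh U\Ptens\wh U)$, augmented by the multiplication, is a projective
bimodule resolution of $\wh U$.
\end{lemma}
\begin{proof}
Its terms are direct summands of the free bimodules
$\wh U\Ptens\bigwedge^p\fr\Ptens\wh U$. So we need only prove admissibility.

The complex $C_\bullet(\fr,\wh U)$ is obtained by tensoring the standard resolution of the
$U(\fr)$-module $\CC$ with $\wh U$. By Theorem~\ref{thm:radical} and
Corollary~\ref{cor:quot}, the complex $C_\bullet(\fr,\wh U)\to\wh U(\fs)\to0$ is admissible.
Hence so is its direct summand
\begin{equation}
\label{PC}
P_\bullet(\wh U)\xrightarrow{\ \eps\ }\CC\to0.
\end{equation}
The map $\Phi(b\otimes c)=\sum bS(c_{(1)})\otimes c_{(2)}$ is a topological automorphism of
$\wh U\Ptens\wh U$, with inverse $b\otimes c\mapsto\sum bc_{(1)}\otimes c_{(2)}$. It
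carries the action $\xi(b\otimes c)=b\otimes\xi c$ to the action in \eqref{Tor}, and its
composition with the multiplication is $1\otimes\eps$. Thus $\Phi$ identifies the tensor
product of $\wh U$ and \eqref{PC} with the augmented complex in the statement.
\end{proof}

When $\fg$ is solvable, we have $\chi_0=1$, and Lemma~\ref{lemma:bimod} says that
\eqref{stably} is admissible for $B=\wh U$. This recovers the theorem of \cite{Ar_solv}.
In general the resolution has length at most $\dim\fr$, in agreement with \cite{Ar_dim}.

\begin{theorem}
\label{thm:Tor}
Let $\fg$ be a Lie algebra with radical $\fr$. For each right $\wh U(\fg)$-$\Ptens$-module $X$
and each left $\wh U(\fg)$-$\Ptens$-module $Y$, there are isomorphisms of vector spaces
\[
\TTor_k^{U(\fg)}(X,Y)\cong\bigoplus_{p+q=k}
\TTor_p^{\wh U(\fg)}(X,Y)\otimes H_q(\fg/\fr)\qquad(k\ge0).
\]
\end{theorem}
\begin{proof}
The canonical isomorphism
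\[
X\Ptens_{\wh U}C_\bullet(\fr,\wh U\Ptens\wh U)\Ptens_{\wh U}Y\cong C_\bullet(\fr,X\Ptens Y)
\]
commutes with the action of $\fs$, and hence with $\chi_0$. By Lemma~\ref{lemma:bimod},
it follows that $\TTor_p^{\wh U}(X,Y)=H_p(P_\bullet(X\Ptens Y))$. It remains to use
\eqref{Tor} and Lemma~\ref{lemma:HS} with $N=X\Ptens Y$.
\end{proof}

\begin{theorem}
\label{thm:fd}
Let $\fg$ be a Lie algebra with radical $\fr$. Then
\[
\fd_{U(\fg)}\wh U(\fg)=\dim\fg/\fr.
\]
Moreover, $\fd_{U(\fg)}B\ge\dim\fg/\fr$ for every homomorphism from $U(\fg)$ to a nonzero
Arens-Michael algebra $B$.
\end{theorem}
\begin{proof}
Put $l=\dim\fs$, and let $M$ be any right $U$-module. By \eqref{Tor} and
Theorem~\ref{thm:radical}, we have $H_q(\fr,M\otimes\wh U)=0$ for $q>0$. So the
Hochschild-Serre spectral sequence collapses, and
\[
\Tor_k^U(M,\wh U)\cong H_k\bigl(\fs,M\otimes_{U(\fr)}\wh U\bigr).
\]
This vanishes for $k>l$. Hence $\fd_U\wh U\le l$.

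Now let $B$ be as in the statement; the case $B=\wh U$ is included. The homomorphism
$U(\fs)\to B$ extends to $\wh U(\fs)$. Since $\sum_V\chi_V=1$, there is a $V$ with
$\chi_VB\ne0$. The module $\chi_VB$ is a direct sum of copies of $V$, so $V$ is a direct
summand of the $\fs$-module $B$. Regard $V^*$ as a right $U(\fs)$-module. As $U$ is free over
$U(\fs)$, we have
\[
\Tor_l^U\bigl(V^*\otimes_{U(\fs)}U,B\bigr)\cong\Tor_l^{U(\fs)}(V^*,B)
\cong H_l(\fs,V^*\otimes B).
\]
The trivial module is a direct summand of $V^*\otimes V$, and hence of $V^*\otimes B$.
So the last space contains $H_l(\fs)\ne0$, and $\fd_UB\ge l$.
\end{proof}

In the final statement, an Arens-Michael algebra over $U(\fg)$ is an Arens-Michael algebra
together with an arbitrary homomorphism from $U(\fg)$ to it. The equivalence of (i) and
(iv) is the theorem of Pirkovskii and Aristov.

\begin{theorem}
\label{thm:equiv}
For a finite-dimensional complex Lie algebra $\fg$, the following conditions are equivalent:
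\begin{itemize}
\item[(i)] $\fg$ is solvable;
\item[(ii)] $\wh U(\fg)$ is flat over $U(\fg)$;
\item[(iii)] some nonzero Arens-Michael algebra over $U(\fg)$ is flat;
\item[(iv)] $\wh U(\fg)$ is stably flat over $U(\fg)$;
\item[(v)] some nonzero Arens-Michael algebra over $U(\fg)$ is stably flat.
\end{itemize}
\end{theorem}
\begin{proof}
Conditions (i), (ii) and (iii) are equivalent by Theorem~\ref{thm:fd}. We have already deduced
(i)$\Rightarrow$(iv) from Lemma~\ref{lemma:bimod}, and (iv)$\Rightarrow$(v) is trivial.

Suppose that $\fs\ne0$, and let $B$ be a nonzero Arens-Michael algebra over $U$. Then $B$ is a
$\wh U$-$\Ptens$-bimodule. The multiplication maps $H_0(\fg,B\Ptens B)$ onto $B$, so this
space is nonzero. By Lemma~\ref{lemma:HS}, it equals $H_0(P_\bullet(B\Ptens B))$, and
$H_3(\fg,B\Ptens B)$ contains its tensor product with $H_3(\fs)\neq0$. Thus \eqref{stably} is
not exact in degree $3$. This proves (v)$\Rightarrow$(i).
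\end{proof}

\begin{thebibliography}{99}
\bibitem{ASTW}
Apel, J., St\"uckrad, J., Tworzewski, P., Winiarski, T.
{\em Properties of entire functions over polynomial rings via Gr\"obner bases},
Appl. Algebra Engrg. Comm. Comput. \textbf{14} (2003), 1--10.
\bibitem{Ar_exp}
Aristov, O. Yu.
{\em Holomorphic functions of exponential type on connected complex Lie groups},
J. Lie Theory \textbf{29} (2019), 1045--1070.
\bibitem{Ar_nil}
Aristov, O. Yu.
{\em Arens-Michael envelopes of nilpotent Lie algebras, holomorphic functions of
exponential type, and homological epimorphisms},
Tr. Mosk. Mat. Obs. \textbf{81} (2020), 117--136; arXiv:1810.13213.
\bibitem{Ar_smash}
Aristov, O. Yu.
{\em Decomposition of the algebra of analytic functionals on a connected complex Lie group
and its completions into iterated analytic smash products} (Russian), arXiv:2209.04192.
\bibitem{Ar_solv}
Aristov, O. Yu.
{\em The Arens-Michael envelope of a solvable Lie algebra is a homological epimorphism},
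arXiv:2404.19433.
\bibitem{Ar_aahe}
Aristov, O. Yu.
{\em Algebras of analytic functionals and homological epimorphisms}, arXiv:2503.02474.
\bibitem{Ar_dim}
Aristov, O. Yu.
{\em Homological dimensions of algebras of analytic functionals and their completions},
arXiv:2510.26249.
\bibitem{Dix}
Dixmier, J.
{\em Enveloping algebras}, Graduate Studies in Mathematics 11,
Amer. Math. Soc., Providence, 1996.
\bibitem{DM}
Djakov, P., Mitiagin, B.
{\em The structure of polynomial ideals in the algebra of entire functions},
Studia Math. \textbf{68} (1980), 85--104.
\bibitem{Dos}
Dosiev, A. A.
{\em Homological dimensions of the algebra formed by entire functions of elements of a
nilpotent Lie algebra}, Funct. Anal. Appl. \textbf{37} (2003), 61--64.
\bibitem{HN}
Hauser, H., Narv\'aez-Macarro, L.
{\em Continuous division of differential operators},
Ann. Inst. Fourier \textbf{51} (2001), 769--778.
\bibitem{X1}
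Helemskii, A. Ya.
{\em The Homology of Banach and Topological Algebras}, Kluwer, Dordrecht, 1989.
\bibitem{HS}
Hochschild, G., Serre, J.-P.
{\em Cohomology of Lie algebras}, Ann. of Math. \textbf{57} (1953), 591--603.
\bibitem{Koszul}
Koszul, J.-L.
{\em Homologie et cohomologie des alg\`ebres de Lie},
Bull. Soc. Math. France \textbf{78} (1950), 65--127.
\bibitem{Pir_stb}
Pirkovskii, A. Yu.
{\em Stably flat completions of universal enveloping algebras},
Dissertationes Math. \textbf{441} (2006); arXiv:math/0311492.
\bibitem{Pir}
Pirkovskii, A. Yu.
{\em Arens-Michael enveloping algebras and analytic smash products},
Proc. Amer. Math. Soc. \textbf{134} (2006), 2621--2631; arXiv:math/0406352.
\bibitem{SS}
Schmidt, T., Strauch, M.
{\em Dimensions of some locally analytic representations}, arXiv:1409.7998.
\bibitem{T1}
Taylor, J. L.
{\em Homology and cohomology for topological algebras},
Adv. Math. \textbf{9} (1972), 137--182.
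\bibitem{T2}
Taylor, J. L.
{\em A general framework for a multi-operator functional calculus},
Adv. Math. \textbf{9} (1972), 183--252.
\end{thebibliography}
\end{document}
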